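\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remarks}[Proposition]{Remarks}

\renewcommand{\theenumi}{\roman{enumi}}

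\begin{document}

\title[Twists of moduli spaces of pointed curves]%
{Twists of moduli spaces of pointed curves\\ that are not stably rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space $\Mbar_{g,n}$ of stable pointed curves may be twisted by any
\'etale algebra of degree $n$. We show that the rational varieties
$\Mbar_{1,10}$, $\Mbar_{4,12}$ and $\Mbar_{4,14}$ have twists over $\Q(a,b,c)$
that are unirational but not stably rational, or even retract rational. This
answers a question of Florence, Hoffmann and Reichstein. The obstruction comes
from the fixed points of an action of $(\Z/2\Z)^3$. We also show that every
twist of $\Mbar_{1,10}$ is unirational, that every twist of $\Mbar_{4,n}$ is
rational for $n=11,13,15$, and that every twist of $\Mbar_{2,n}$ is stably
rational for $n \le 11$.
\end{abstract}

\maketitle

\section{Introduction}
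\label{sec:intro}

A twist (or form) of a variety $X$ over a field $K$ is a variety over $K$ that
becomes isomorphic to $X$ over the algebraic closure. All our fields have
characteristic $0$. We write $\Mbar_{g,n}$ for the coarse moduli space of
stable curves of genus $g$ with $n$ marked points. The symmetric group $S_n$
acts on it by relabelling the points.

\begin{Definition}
Let $L$ be an \'etale $K$-algebra of degree $n$. We write $\Mbar_{g,L}$ for the
twist of $\Mbar_{g,n}$ by the class of $L$ in $H^1(K,S_n)$.
\end{Definition}

Thus $\Mbar_{g,L}$ is a compactified moduli space of curves with an
$L$-point. If $2g+n \ge 5$ then $\Aut(\Mbar_{g,n}) = S_n$ by
\cite{BM}, \cite{Ma}, and so there are no other twists.

A variety $X$ is {\em stably rational} if $X \times \PP^m$ is rational for some
$m$, and {\em retract rational} if the identity map on some dense open subset
factors through an open subset of an affine space. Stably rational varieties
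are retract rational, and retract rational varieties are unirational. These
properties always refer to the given ground field.

It is known from work of Belorousski \cite{Be} and Casnati and Fontanari
\cite{CF} that the complex variety $\Mbar_{g,n}$ is rational for
$g=1,2,3,4,5$ and $1 \le n \le 10,12,14,15,12$ respectively. For the twists the
following results are known.

\begin{Theorem}
\label{thm:known}
\begin{enumerate}
\item Let $n \ge 5$. If $n$ is odd then every twist of $\Mbar_{0,n}$ is
rational. If $n$ is even then, over a suitable field, some twist is not
retract rational.
\item Every twist of $\Mbar_{g,n}$ is stably rational in the following cases.
\[ \begin{array}{c|ccccc}
g & 1 & 2 & 3 & 4 & 5 \\ \hline
n & 3,4 & 2,3 & 1,\ldots,14 & 1,\ldots,9 & 1,\ldots,12
\end{array} \]
\item Every twist of $\Mbar_{1,n}$ is unirational for $3 \le n \le 9$.
\end{enumerate}
\end{Theorem}
\begin{Proof}
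See \cite{FR}, \cite{FHR} and \cite{DR} respectively.
\end{Proof}

Florence, Hoffmann and Reichstein \cite{FHR} leave open whether the behaviour
in~(i) ever occurs in positive genus. That is, are there $g \ge 1$ and $n$,
with $2g+n \ge 5$, for which some twists of $\Mbar_{g,n}$ are stably rational
and others are not? We show that there are.

\begin{Theorem}
\label{thm:main}
Let $K = k(a,b,c)$ where $k$ is a field of characteristic $0$ and $a,b,c$ are
indeterminates. Let $L = \prod_d K(\sqrt{d})$ where $d$ runs over one of the
following lists.
\[ \begin{array}{cc|l}
g & n & \multicolumn{1}{c}{d} \\ \hline
1 & 10 & a,\ b,\ ab,\ c,\ ac \\
4 & 12 & a,\ b,\ c,\ ab,\ ac,\ bc \\
4 & 14 & a,\ a,\ b,\ c,\ ab,\ ac,\ bc
\end{array} \]
Then $\Mbar_{g,n}$ is rational over $K$, whereas its twist $\Mbar_{g,L}$ is
unirational but not retract rational.
\end{Theorem}

Since every twist of a linear representation is an affine space, it follows
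that in these three cases the action of $S_n$ on $\Mbar_{g,n}$ is not stably
linearisable.

The examples in genus zero come from the Brauer group. Instead we use the way
in which the fixed points of $G = (\Z/2\Z)^3$ are joined together by the fixed
loci of its subgroups of index $2$. In Section~\ref{sec:linked} we show that
this gives an obstruction to retract rationality. The method refines the
``going down'' theorem for fixed points of abelian groups, due to Reichstein
and Youssin and to Koll\'ar and Szab\'o \cite{RY1}. The union of these fixed
loci is the analogue of the one-skeleton of a torus action \cite{CS}, and the
argument is similar in spirit to the specialisation of $R$-equivalence and of
zero-cycles \cite{Ko}.

In Section~\ref{sec:harm} we prove two lemmas about stable curves of genus
zero. We use them in Sections~\ref{sec:g1} and~\ref{sec:g4} to compute the
obstruction in genus one and genus four. In Section~\ref{sec:param} we give the
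parametrisations needed to finish the proof of Theorem~\ref{thm:main}. These
also extend Theorem~\ref{thm:known}(ii) to $g=2$, $n \le 11$ and $g=4$,
$n = 11,13,15$, and Theorem~\ref{thm:known}(iii) to $n=10$.

\section{Linked fixed points}
\label{sec:linked}

In Sections~\ref{sec:linked}--\ref{sec:g4} we work over an algebraically closed
field $k$. Let $G = (\Z/2\Z)^r$ with $r \ge 1$. By a $G$-variety we mean an
irreducible quasi-projective variety $Y$ with an action of $G$. We write $Y^H$
for the fixed locus of a subgroup $H$. If $Y$ is smooth then the fixed scheme
$Y^H$ is smooth, with tangent spaces $(T_yY)^H$.

\begin{Definition}
Points $y,y' \in Y^G$ are {\em linked} if there is a sequence
$y=y_0, y_1, \ldots, y_m = y'$ in $Y^G$, and subgroups $H_1, \ldots, H_m$ of
index $2$, such that $y_{i-1}$ and $y_i$ lie in the same connected component of
$Y^{H_i}$.
\end{Definition}

This is an equivalence relation, and equivariant morphisms take linked points
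to linked points. To show that points are not linked we use the following
notion.

\begin{Definition}
A subset $B \subset Y^G$ is {\em isolated} if for every subgroup $H$ of index
$2$ there is an open and closed subset $\Sigma_H \subset Y^H$ with
$\Sigma_H \cap Y^G = B$.
\end{Definition}

It is clear that a point in an isolated subset $B$ cannot be linked to a point
outside $B$.

We say that $\pi : Z' \to Z$ is a {\em modification} of a smooth $G$-variety
$Z$ if it is a composite of blow-ups with smooth $G$-invariant centres.
According to \cite{RY2}, every equivariant rational map from $Z$ to a
projective $G$-variety becomes a morphism on some modification of $Z$.

\begin{Lemma}
\label{lem:blowup}
Let $\pi : Z' \to Z$ be a modification of a smooth $G$-variety.
\begin{enumerate}
\item The map $(Z')^G \to Z^G$ is surjective.
\item Points of $(Z')^G$ whose images are linked are themselves linked.
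\end{enumerate}
\end{Lemma}
\begin{Proof}
We may suppose that $\pi$ is a single blow-up, with centre $C$ and normal
bundle $N$. The fibre over $z \in Z^G$ is either a point or $\PP(N_z)$. In the
second case $N_z$ is a sum of characters, and the fixed points in the fibre are
the eigenlines. This proves (i). Two eigenlines, with characters $\chi$ and
$\chi'$, span a line in $\PP(N_z)$ that is fixed pointwise by
$\ker(\chi \chi')$. This subgroup has index at most $2$. So any two fixed
points over $z$ are linked.

Now let $H$ have index $2$, and let $z_1,z_2 \in Z^G$ lie in the same connected
component $A$ of $Z^H$. Then $A$ is smooth, irreducible and $G$-invariant. It
suffices to find a connected subset of $(Z')^H$ containing $G$-fixed points
over both $z_1$ and $z_2$.

If $A \not\subset C$ then we take the strict transform of $A$. This is the
blow-up of $A$ along $A \cap C$. Since $A \cap C$ is a union of components of
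$C^H$ it is smooth, and so the required fixed points exist by (i). If
$A \subset C$ then $N|_A$ is a direct sum of eigenbundles for $H$, each of
which is preserved by $G$. We take the projectivisation of any non-zero one.
\end{Proof}

We identify the points of the symmetric power $\Sym^d Y$ with the effective
zero-cycles of degree $d$ on $Y$.

\begin{Lemma}
\label{lem:sym}
Let $Y$ be a projective $G$-variety and let $\zeta$ be a $G$-invariant
effective zero-cycle of degree $d-1$. If $y_0,y_1 \in Y^G$ are not linked then
$y_0 + \zeta$ and $y_1 + \zeta$ are not linked in $\Sym^d Y$.
\end{Lemma}
\begin{Proof}
Let $B$ be the set of points linked to $y_0$. For $H$ of index $2$ let
$\Sigma_H$ be the union of the connected components of $Y^H$ that meet $B$.
Then $\Sigma_H$ is $G$-invariant and $\Sigma_H \cap Y^G = B$. We define
\[ \nu_H : (\Sym^d Y)^H \to \Z/2\Z \, ; \quad
\textstyle\sum_y m_y \, y \mapsto \sum_{y \in \Sigma_H} m_y. \]
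We claim that $\nu_H$ is locally constant. Since an invariant cycle is a sum of
orbits, $(\Sym^d Y)^H$ is covered by the images of the finitely many proper
maps
\[ Y^{H_1} \times \cdots \times Y^{H_s} \to \Sym^d Y \, ; \quad
(x_1, \ldots, x_s) \mapsto \textstyle\sum_i \sum_{h \in H/H_i} h x_i \]
where the $H_i$ are subgroups of $H$ with $\sum [H:H_i] = d$. The pull-back of
$\nu_H$ is the sum of the $[H:H_i]$ over those $i$ with $x_i \in \Sigma_H$.
Only the terms with $H_i = H$ contribute mod $2$, and so this pull-back is
locally constant. Therefore both level sets of $\nu_H$ are closed, which proves
the claim.

The orbits of $G$ on $\Sigma_H \setminus B$ have size $2$. So on a
$G$-invariant cycle $\nu_H$ takes the value $\sum_{y \in B} m_y$. This does not
depend on $H$, and hence is the same for linked cycles. It is not the same for
$y_0 + \zeta$ and $y_1 + \zeta$.
\end{Proof}

Let $G$ act on $\Aff^r$ by changing the signs of the co-ordinates. Then
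$k(\Aff^r) = K(\sqrt{t_1}, \ldots, \sqrt{t_r})$ is a Galois extension of
$K = k(t_1, \ldots, t_r)$ with group $G$. The {\em generic twist} of a
$G$-variety is the $K$-variety obtained by twisting by this extension.

We recall from \cite[Lemme 1.5]{CTP} that if a smooth projective variety $X/K$
is retract rational then $\deg : \CH_0(X_F) \to \Z$ is an isomorphism for every
field extension $F/K$.

\begin{Theorem}
\label{thm:obs}
Let $Y$ be a smooth projective $G$-variety with two fixed points that are not
linked, and let $X$ be its generic twist. Then $\deg : \CH_0(X_F) \to \Z$ is
not injective for some field extension $F/K$. In particular $X$ is not retract
rational.
\end{Theorem}
\begin{Proof}
Let $y_0$ and $y_1$ be the fixed points. We put
$Z = \Aff^r \times Y \times Y$ and $F = k(Z)^G$. Since
$k(Z) = F \otimes_K k(\Aff^r)$, the $F$-points of $X$ are the equivariant
rational maps $Z \dashrightarrow Y$, and likewise for the symmetric powers. So
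the two projections $\xi_0, \xi_1 : Z \to Y$ are distinct points of $X(F)$. We
suppose for a contradiction that they are rationally equivalent.

By \cite[Section 1.6]{Fu} there is a $1$-cycle $W$ on $X_F \times \PP^1$, with
all components dominating $\PP^1$, such that
$\xi_0 - \xi_1 = W(0) - W(\infty)$. Applying $t \mapsto 1/t$ to the components
with negative multiplicity, we may take $W$ effective. Then
$W(0) = \xi_0 + \zeta$ and $W(\infty) = \xi_1 + \zeta$ for some effective
zero-cycle $\zeta$, say of degree $d-1$. The fibres of $W$ define a morphism
$\PP^1_F \to \Sym^d X_F$. We thus obtain equivariant rational maps
\[ \zeta : Z \dashrightarrow \Sym^{d-1} Y \quad \text{ and } \quad
h : Z \times \PP^1 \dashrightarrow \Sym^d Y, \]
where $G$ acts trivially on $\PP^1$, and $h$ restricts to $\xi_0 + \zeta$ on
$Z \times \{0\}$ and to $\xi_1 + \zeta$ on $Z \times \{\infty\}$.

We now make three modifications. First let $Z_1 \to Z$ be one on which $\zeta$
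is a morphism. Next let $T \to Z_1 \times \PP^1$ be one on which $h$ is a
morphism. The inverse of this second modification is defined in codimension
$1$. So it restricts to rational maps $s_0, s_\infty : Z_1 \dashrightarrow T$
on the fibres over $0$ and $\infty$. Finally let $Z_2 \to Z_1$ be a
modification on which $s_0$ and $s_\infty$ are morphisms.

By Lemma~\ref{lem:blowup}(i) there is a point $z_2 \in Z_2^G$ over
$(0,y_0,y_1) \in Z^G$. Let $z_1$ be its image in $Z_1$. The fixed points
$s_0(z_2)$ and $s_\infty(z_2)$ of $T$ lie over $(z_1,0)$ and $(z_1,\infty)$.
The latter are linked, since $G$ fixes $\{z_1\} \times \PP^1$ pointwise. So the
former are linked by Lemma~\ref{lem:blowup}(ii). Applying $h$ shows that
$y_0 + \zeta(z_1)$ and $y_1 + \zeta(z_1)$ are linked. This contradicts
Lemma~\ref{lem:sym}.
\end{Proof}

\section{Harmonic pairs}
\label{sec:harm}

Any four of the marked points determine a morphism $\Mbar_{0,n} \to \PP^1$
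extending the cross-ratio
\[ [p,p';q,q'] = \frac{(p-q)(p'-q')}{(p-q')(p'-q)}. \]
It takes the value $1$ when a node separates $p,p'$ from $q,q'$. It is inverted
when we swap $p$ and $p'$, or swap $q$ and $q'$. Moreover
\begin{equation}
\label{cocycle}
[p,p';q,q'] \, [p',p'';q,q'] = [p,p'';q,q']
\end{equation}
whenever the factors on the left are finite and non-zero. We say that the pairs
$\{p,p'\}$ and $\{q,q'\}$ are {\em harmonic} if $[p,p';q,q'] = -1$.

A stable pointed curve of genus zero has no non-trivial automorphisms. So a
point of $\Mbar_{0,n}$ fixed by a subgroup $H \subset S_n$ is a curve with an
action of $H$ that permutes the marked points as specified. If $H$ preserves a
pair of marked points then it acts on this pair via a character
$H \to \{\pm 1\}$. We call this the {\em character} of the pair. If two pairs
have different characters then their cross-ratio is equal to its inverse on
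$\Mbar_{0,n}^H$. Being harmonic is then an open and closed condition on
$\Mbar_{0,n}^H$.

\begin{Lemma}
\label{lem:klein}
Let $V = (\Z/2\Z)^2$ act on a stable curve $T$ of genus zero, so that the
orbits of the marked points are pairs. Suppose that some two pairs with
different characters are harmonic. Then there is a component $T_0$ that is
preserved by $V$ and on which $V$ acts faithfully. The contraction $T \to T_0$
maps each pair with character $\chi$ onto the two fixed points of the
involution in $\ker \chi$. In particular any two pairs with different
characters are harmonic.
\end{Lemma}
\begin{Proof}
Since the cross-ratio of the four given points is not $0$, $1$ or $\infty$,
there is a unique component $T_0$ on which they have distinct images. It is
preserved by $V$, the contraction is equivariant, and $V$ acts faithfully on
the four images. In a suitable co-ordinate on $T_0$ the involutions in $V$ are
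$z \mapsto -z$, $1/z$ and $-1/z$. Their fixed points are $\{0,\infty\}$,
$\{\pm 1\}$ and $\{\pm \sqrt{-1}\}$. These three pairs are mutually harmonic,
and each is an orbit of $V$. The lemma follows.
\end{Proof}

\begin{Lemma}
\label{lem:tangent}
Let $\iota$ be an involution of a stable curve $T$ of genus zero that fixes two
marked points $e$ and $e'$. Suppose that $\iota$ swaps the remaining marked
points in pairs, and that each of these pairs is harmonic with $\{e,e'\}$. Then
$\iota$ acts as $-1$ on the tangent lines at $e$ and $e'$.
\end{Lemma}
\begin{Proof}
If $\iota$ acts trivially on the tangent line at $e$ then it is the identity on
the component containing $e$. By stability this component has a special point,
other than $e$, that neither equals $e'$ nor leads to $e'$. Being fixed, this
point must be a node. The branch attached there is preserved by $\iota$, and so
contains one of the pairs. The cross-ratio of this pair with $\{e,e'\}$ is $1$,
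which is a contradiction. The same argument applies to $e'$.
\end{Proof}

\section{Ten points on a genus one curve}
\label{sec:g1}

Let $G = \langle \alpha, \beta, \gamma \rangle$ be the Galois group of
$K(\sqrt{a},\sqrt{b},\sqrt{c})$ over $K = k(a,b,c)$, where
$\alpha,\beta,\gamma$ change the signs of $\sqrt{a},\sqrt{b},\sqrt{c}$
respectively. We name each character of $G$ by the corresponding monomial in
$a,b,c$, and write $H_\chi$ for the kernel of $\chi$. We divide the ten marked
points into pairs
\[ P_a, \quad P_b, \quad P_{ab}, \quad P_c, \quad P_{ac} \]
and let $G$ act on $P_\chi$ via $\chi$. The generic twist of $\Mbar_{1,10}$ is
then the variety $\Mbar_{1,L}$ in Theorem~\ref{thm:main}.

Let $E = \{e,e'\}$ be a further pair with character $a$. We write
$M(\chi_1, \chi_2, \ldots)$ for the moduli space of stable genus zero curves
marked by $E, P_{\chi_1}, P_{\chi_2}, \ldots$ and put
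\begin{align*}
N_0 &= M(b,ab) \times M(c,ac), \\
N_1 &= M(a,b,ab) \times M(c,ac), \\
N_2 &= M(b,ab) \times M(a,c,ac).
\end{align*}
There are $G$-equivariant gluing maps $\kappa_i : N_i \to \Mbar_{1,10}$. For
$i=1,2$ we define $\kappa_i(T_1,T_2)$ by gluing $e$ to $e$ and $e'$ to $e'$. To
define $\kappa_0$ we instead join $e$ to $e$ by a copy of $\PP^1$ carrying the
first point of $P_a$, and $e'$ to $e'$ by a copy of $\PP^1$ carrying the
second. We call these two components the {\em bridges}. Counting the bridges as
part of $T_1$ or of $T_2$ shows that $\kappa_0$ factors equivariantly through
$\kappa_1$ and through $\kappa_2$.

The dual graph of $C = \kappa_i(T_1,T_2)$ contains a unique cycle. By stability
every component in this cycle carries a marked point, or has a tree containing
marked points attached to it. So the subcurves $T_1$ and $T_2$ can be
recognised from the labels. In particular they are preserved by any
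automorphism of the underlying curve that preserves each of the five pairs.

For each non-trivial character $\chi$ we define a subset $D_\chi$ of
$N_i^{H_\chi}$, with $i$ as in the following table, by requiring that the pairs
listed are harmonic with $E$.
\[ \begin{array}{c|c|l}
\chi & i & \multicolumn{1}{c}{\text{pairs}} \\ \hline
a,\ bc,\ abc & 0 & P_b,\ P_{ab},\ P_c,\ P_{ac} \\
b,\ ab & 1 & P_\chi,\ P_c,\ P_{ac} \\
c,\ ac & 2 & P_\chi,\ P_b,\ P_{ab}
\end{array} \]
The character of each pair listed differs from $a$ on $H_\chi$. So $D_\chi$ is
open and closed in $N_i^{H_\chi}$. We put $\Sigma_\chi = \kappa_i(D_\chi)$. The
last two rows of the table are exchanged by the symmetry
$b \leftrightarrow c$, and so in the proofs we only consider the first two.

\begin{Lemma}
\label{lem:open}
The pointed curves in $\Sigma_\chi$ have no non-trivial automorphisms, and
$\Sigma_\chi$ is open and closed in $\Mbar_{1,10}^{H_\chi}$.
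\end{Lemma}
\begin{Proof}
Let $H = H_\chi$, $x = (T_1,T_2) \in D_\chi$ and $C = \kappa_i(x)$.

If $i=0$ then an automorphism of $C$ preserves $T_1$, $T_2$ and each bridge. So
it fixes the four nodes where they meet, and is therefore trivial.

If $i=1$ then $a$, $c$ and $ac$ restrict to the three non-trivial characters of
$H$. By Lemma~\ref{lem:klein} the six marked points of $T_2$ have distinct
images on a single component. It follows by stability that
\begin{equation}
\label{smooth}
T_2 \cong \PP^1.
\end{equation}
An automorphism of $C$ fixes four points of $T_2$. So it fixes $e$ and $e'$,
and is therefore trivial.

Since $N_i$ is projective, $\Sigma_\chi$ is closed. Since $C$ has no
automorphisms, $\Mbar_{1,10}$ is smooth at $C$, and by deformation theory (see
\cite[Chapters XI and XIII]{ACG}) there is an $H$-equivariant exact sequence
\[ 0 \longrightarrow T_x N_i \longrightarrow T_C \Mbar_{1,10}
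\longrightarrow \textstyle\bigoplus_{p} \ell'_p \otimes \ell''_p
\longrightarrow 0. \]
Here $p$ runs over the nodes created by the gluing, and $\ell'_p$ and
$\ell''_p$ are the tangent lines to the two branches at $p$.

We claim that some element of $H$ acts as $-1$ on the last term. If $i=0$ we
take $\beta\gamma$. It is the identity on the bridges, and by
Lemma~\ref{lem:tangent} it acts as $-1$ on the tangent lines to $T_1$ and $T_2$
at $e$ and $e'$. If $i=1$ we take $\gamma$. It is the identity on $T_1$, and
Lemma~\ref{lem:tangent} applies to $T_2$. This proves the claim.

It follows that $(T_x N_i)^H \cong (T_C \Mbar_{1,10})^H$. So the map
$N_i^H \to \Mbar_{1,10}^H$ is \'etale at every point of $D_\chi$, and
$\Sigma_\chi$ is open.
\end{Proof}

Let $B$ be the image under $\kappa_0$ of the set of points in $N_0^G$ for which
$P_b$, $P_{ab}$, $P_c$ and $P_{ac}$ are all harmonic with $E$.

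\begin{Lemma}
\label{lem:B}
We have $\Sigma_\chi \cap \Mbar_{1,10}^G = B$ for every $\chi \not= 1$. Thus
$B$ is isolated.
\end{Lemma}
\begin{Proof}
The factorisations of $\kappa_0$ through $\kappa_1$ and $\kappa_2$ do not
change the cross-ratios in the table. So $B \subset \Sigma_\chi$. Conversely
let $(T_1,T_2) \in D_\chi$ and suppose that $C = \kappa_i(T_1,T_2)$ is fixed by
$G$. By the first part of Lemma~\ref{lem:open} the action of $H_\chi$ on $C$
extends to an action of $G$. This preserves $T_1$ and $T_2$.

If $i=0$ then $G$ permutes the bridges via the character $a$. So
$(T_1,T_2) \in N_0^G$ and $C \in B$.

If $i=1$ then $\beta$ fixes the four points of $P_c \cup P_{ac}$.
By~(\ref{smooth}) it is the identity on $T_2$, and so fixes $e$ and $e'$. Since
$G$ is generated by $H_\chi$ and $\beta$, it acts on $E$ via $a$. We now apply
Lemma~\ref{lem:klein} to the action of $\langle \alpha, \beta \rangle$ on
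$T_1$, using the harmonic pairs $E$ and $P_\chi$. We obtain a component $T_0$
on which the eight marked points have six images. Four of these each come from
a single point of $P_b \cup P_{ab}$. The other two each come from one point of
$E$ and one point of $P_a$. So by stability $T_1$ consists of $T_0$ with two
bridges attached. Swapping the names of $e$ and $e'$ if necessary, we have
$C = \kappa_0(T_0,T_2)$. The point $(T_0,T_2)$ is fixed by $G$, and all four
pairs are harmonic with $E$. Therefore $C \in B$.
\end{Proof}

\begin{Theorem}
\label{thm:g1}
There is a smooth projective $G$-variety, equivariantly birational to
$\Mbar_{1,10}$, with two fixed points that are not linked.
\end{Theorem}
\begin{Proof}
Let $T_1$ and $T_2$ be copies of $\PP^1$, marked by
\[ E = \{0,\infty\}, \qquad P_b = P_c = \{\pm 1\}, \qquad
P_{ab} = P_{ac} = \{ \pm \sqrt{-1} \}. \]
We let $\alpha$ act on both as $z \mapsto 1/z$. We let $\beta$ act on $T_1$,
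and $\gamma$ on $T_2$, as $z \mapsto -z$, each acting trivially on the other
copy. This shows that $C_0 = \kappa_0(T_1,T_2)$ belongs to $B$.

Next we take a smooth curve of genus one, and at each of five general points we
attach a copy of $\PP^1$ carrying one of the five pairs. The resulting curve
$C_1$ is fixed by $G$ and has no non-trivial automorphisms. Its dual graph is a
tree, and so $C_1 \notin B$.

By Lemma~\ref{lem:B} the points $C_0$ and $C_1$ are not linked. Both are smooth
points of $\Mbar_{1,10}$. We take an equivariant resolution of singularities
that is an isomorphism over the smooth locus. The points over $C_0$ and $C_1$
are then fixed and not linked.
\end{Proof}

\section{Curves of genus four}
\label{sec:g4}

Let $Q = \PP^1 \times \PP^1$ and $\Gamma = \Aut(Q)$. A general curve of genus
four is a curve of bidegree $(3,3)$ on $Q$, uniquely up to the action of
$\Gamma$. Let $5 \le n \le 15$. Over a dense open subset of $Q^n$ the forms of
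bidegree $(3,3)$ vanishing at the $n$ points make up a vector bundle $\mathcal V$
of rank $16-n$. Since $n$ general points on any smooth $(3,3)$-curve impose
independent conditions on these forms, $\PP(\mathcal V)/\Gamma$ is birational
to $\Mbar_{4,n}$. Moreover $\Gamma$ acts generically freely on $Q^n$, with
quotient birational to $\Sym^2 \Mbar_{0,n}$. We obtain an $S_n$-equivariant
rational map
\begin{equation}
\label{trigonal}
\Mbar_{4,n} \dashrightarrow \Sym^2 \Mbar_{0,n}.
\end{equation}
It records the images of the marked points under the two trigonal pencils.

We take $n=12$ and divide the marked points into pairs
$P_{ij} = P_{ji} = \{p_{ij}, p'_{ij}\}$ indexed by the $2$-element subsets of
$\{1,2,3,4\}$. Let $\eps_i$ be the permutation that swaps the two points in
each of the three pairs with $i$ as a subscript. Then
$\eps_1\eps_2\eps_3\eps_4 = 1$. We identify
$G = \langle \alpha,\beta,\gamma \rangle$ with
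$\langle \eps_2,\eps_3,\eps_4 \rangle$. The pairs
$P_{12}, P_{13}, P_{14}, P_{23}, P_{24}, P_{34}$ then have characters
$a,b,c,ab,ac,bc$. For $n=14$ we add another pair with character $a$. The
generic twists are the varieties $\Mbar_{4,L}$ in Theorem~\ref{thm:main}.

Let $M = \Mbar_{0,12}$ and let $(j,l,m)$ be a cyclic permutation of $(2,3,4)$.
The involution $\tau_j = \eps_1 \eps_j$ fixes the points of $P_{1j}$ and
$P_{lm}$, and swaps the points in each of the other four pairs. We put
$V = \{1,\tau_2,\tau_3,\tau_4\}$. The cross-ratios
\begin{align*}
r_j &= [p_{1j},p'_{1j};p_{1l},p'_{1l}], \\
r'_j &= [p_{lm},p'_{lm};p_{1l},p'_{1l}], \\
s_j &= [p_{1j},p_{lm};p_{1l},p'_{1l}]
\end{align*}
are inverted by $\tau_j$, and so only take the values $\pm 1$ on $M^{\tau_j}$.
Therefore the sets
\[ A_j^{\pm} = \{ x \in M^{\tau_j} : r_j(x) = r'_j(x) = -1, \,\,
s_j(x) = \pm 1 \} \]
are open and closed in $M^{\tau_j}$. Each $\eps_i$ acts non-trivially on
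exactly one of $P_{1j}$ and $P_{lm}$. So by~(\ref{cocycle}) each $\eps_i$ swaps
$A_j^+$ and $A_j^-$. We define
\[ \Sigma_j = \{ x + x' : x \in A_j^+, \,\, x' \in A_j^- \}
\subset \Sym^2 M. \]

\begin{Lemma}
\label{lem:g4}
The set $\Sigma_j \cap (\Sym^2 M)^G$ is independent of $j$, and is isolated.
\end{Lemma}
\begin{Proof}
The fixed locus of $\tau_j$ on $\Sym^2 M$ is the union of the image of
$M^{\tau_j} \times M^{\tau_j}$ and the closed set
$\{ x + \tau_j x : x \in M\}$. The latter does not meet $\Sigma_j$. It follows
that $\Sigma_j$ is open and closed in $(\Sym^2 M)^{\tau_j}$.

Suppose that $x + x' \in \Sigma_j$ is fixed by $G$. Since $V$ preserves $A_j^+$
and $A_j^-$, whereas $\eps_1$ swaps them, we have $x \in M^V$ and
$x' = \eps_1 x$. The pairs $P_{1j}$ and $P_{1l}$ are harmonic on $x$, and their
characters differ on $V$. By Lemma~\ref{lem:klein} we have
$r_i(x) = r'_i(x) = -1$ for $i=2,3,4$. So $x$ belongs to one of $A_i^+$ and
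$A_i^-$, and $x'$ belongs to the other. Hence $x + x' \in \Sigma_i$.

Finally every subgroup $H$ of index $2$ in $G$ contains some $\tau_j$, and we
may take $\Sigma_H = \Sigma_j \cap (\Sym^2 M)^H$.
\end{Proof}

\begin{Theorem}
\label{thm:g4}
Let $n = 12$ or $14$. There is a smooth projective $G$-variety, equivariantly
birational to $\Mbar_{4,n}$, with two fixed points that are not linked.
\end{Theorem}
\begin{Proof}
We choose a smooth projective equivariant model $Y$ on which~(\ref{trigonal}),
followed by forgetting the extra pair if $n=14$, is a morphism
$\rho : Y \to \Sym^2 M$. By Lemma~\ref{lem:g4} it suffices to find
$y_0,y_1 \in Y^G$ with $\rho(y_0) \notin \Sigma_2$ and
$\rho(y_1) \in \Sigma_2$.

We identify $Q$ with the quadric
$\{x_1^2 + x_2^2 + x_3^2 + x_4^2 = 0\} \subset \PP^3$, and consider two actions
of $G$ on $Q^n$. In the first $G$ just permutes the factors. In the second
$\eps_i$ also acts on every factor by changing the sign of $x_i$. Since
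$\eps_2,\eps_3,\eps_4$ act linearly on cubic forms, both actions lift to
$\mathcal V$. In both cases the dominant map $\mathcal V \dashrightarrow Y$ is
equivariant. By Hilbert's Theorem 90 the generic fibre of $\mathcal V$ has a
$G$-invariant basis. So $\mathcal V$ is equivariantly birational over $Q^n$ to
$Z = Q^n \times \Aff^{16-n}$, where $G$ acts trivially on the second factor.

Let $z \in Q^n$ be a fixed point for one of these actions. We take a
modification of $Z$ on which the map to $Y$ is a morphism. By
Lemma~\ref{lem:blowup}(i) it has a fixed point over $(z,0)$. Let $y \in Y^G$ be
the image of this point. Suppose that $R = (r_2,r'_2,s_2)$, viewed as a
rational map on $(\PP^1)^{n}$, is regular at both projections of $z$. Then the
composite $Z \dashrightarrow \Sym^2 M \to \Sym^2 (\PP^1)^3$ is regular at
$(z,0)$. So the values of $R$ at the two points of $\rho(y)$ are its values at
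the two projections of $z$. We recall that a cross-ratio is regular wherever no
three of its arguments coincide.

For the first action we choose $z$ so that the two points in each pair are
equal, but otherwise general. Then $R$ is regular and $r_2 = 1$ at both
projections. This gives the point $y_0$.

For the second action we take $P_{ij}$ to be the two points where $Q$ meets the
line on which only $x_i$ and $x_j$ are non-zero. If $n=14$ we repeat $P_{12}$.
This defines a fixed point $z$. The elements of $V$ are products of two
reflections, and so preserve each ruling of $Q$. The fixed locus of $\tau_j$ on
$Q$ is the finite set $P_{1j} \cup P_{lm}$. So $V$ acts faithfully on each
factor of $Q = \PP^1 \times \PP^1$. We choose co-ordinates on the factors so
that $\tau_2$ and $\tau_3$ act on each as $t \mapsto -t$ and $t \mapsto 1/t$.
Then $P_{13}$ projects onto $\{\pm 1\}$ in each factor, whereas $P_{12}$ and
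$P_{34}$ are, in some order,
\[ \{(0,0),(\infty,\infty)\} \quad \text{ and } \quad
\{(0,\infty),(\infty,0)\}. \]
The points $p_{12}$ and $p_{34}$ agree in exactly one co-ordinate. So $R$ is
regular at the two projections of $z$, with values $(-1,-1,1)$ and
$(-1,-1,-1)$. We obtain $y_1 \in Y^G$ with $\rho(y_1) = x + x'$, where $R(x)$
and $R(x')$ take these values. Since $\tau_2$ inverts $s_2$ it cannot swap $x$
and $x'$. It therefore fixes both, and $\rho(y_1) \in \Sigma_2$.
\end{Proof}

\section{Parametrisations}
\label{sec:param}

In this section $K$ is any field of characteristic $0$, and $L$ is an \'etale
$K$-algebra of degree $n$. We recall Euler's formula: if $L = K[\theta]$ and
$\theta$ has minimal polynomial $f$ then
\begin{equation}
\label{euler}
\Tr_{L/K}(\theta^i/f'(\theta)) = 0 \quad \text{ for } 0 \le i \le n-2.
\end{equation}

An ordered set of ten points in $\PP^4$ is {\em self-associated} if its
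$5 \times 10$ matrix of co-ordinates has rank $5$, and the rows span an
isotropic subspace for some quadratic form $\sum \lambda_i z_i^2$ with all
$\lambda_i \not= 0$. Let $S \subset (\PP^4)^{10}$ be the closure of the locus
of such sets. Over $\overline{K}$ we may rescale the columns to make the
$\lambda_i$ take any given non-zero values. The $5$-dimensional isotropic
subspaces form two irreducible families of dimension $10$, and these are
swapped by changing the sign of a column. So $S$ is dominated by the variety of
bases for the subspaces in one family, for any one such quadratic form. Since
proportional bases give the same points, $S$ is irreducible of dimension at
most $10 + 25 - 1 = 34$.

It is classical that a general point of $S$ is a quadric section of an elliptic
normal quintic; see \cite{EP} and the references there. We include a proof
since we need the quintic to be unique.

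\begin{Lemma}
\label{lem:self}
There is a dominant $S_{10}$-equivariant rational map
$S \dashrightarrow \Mbar_{1,10}$ defined over $\Q$.
\end{Lemma}
\begin{Proof}
Let $S'$ be the variety of tuples $(C,p_1, \ldots, p_{10})$ where
$C \subset \PP^4$ is a smooth genus one curve embedded by a complete linear
system $|D|$ of degree $5$, and the $p_i$ are distinct points on $C$ with
$\sum p_i \sim 2D$. Then $S'$ is irreducible of dimension $25 + 9 = 34$. It
dominates $\Mbar_{1,10}$, since over an algebraically closed field every
divisor class of degree $10$ is divisible by $2$.

By projective normality $\sum p_i$ is cut out by a quadric $q$. Let $\omega$ be
a non-zero regular differential on $C$. The residue theorem, applied to the
differentials $x_r x_s \omega/q$, shows that the $p_i$ are self-associated. So
there is an equivariant morphism $S' \to S$. We show that it is injective. It
is then birational by comparing dimensions, and the lemma follows.

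By the Buchsbaum-Eisenbud theorem \cite{BE} the space $I$ of quadrics vanishing
on $C$ has as basis the signed $4 \times 4$ Pfaffians $f_1, \ldots, f_5$ of a
$5 \times 5$ alternating matrix $\phi$ of linear forms. The quadrics vanishing
at the $p_i$ form the space $J = I \oplus \langle q \rangle$. Let $W$ be the
space of linear forms, and let $\mathcal R$ be the kernel of the multiplication
map on $J \otimes W$. Restricting a relation to $C$ shows that
$\mathcal R \subset I \otimes W$. On the other hand $\mathcal R$ contains the
tensors $\sum_j f_j \otimes \phi_{ij}$. If these all belonged to $I' \otimes W$
for a proper subspace $I' \subset I$, then $\phi$ would kill a non-zero
constant vector. After a change of basis $\phi$ would have a zero row and
column, and four of the Pfaffians would vanish. So $I$ is the smallest subspace
of $J$ with $\mathcal R \subset I \otimes W$. Therefore the $p_i$ determine
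$I$, and hence $C$.
\end{Proof}

\begin{Theorem}
\label{thm:uni}
If $n=10$ then $\Mbar_{1,L}$ is unirational. If $L = K^{10}$ then it is
rational.
\end{Theorem}
\begin{Proof}
We write $L = K[\theta]$. By~(\ref{euler}) the non-degenerate quadratic form
$z \mapsto \Tr_{L/K}(z^2/f'(\theta))$ vanishes on the span of
$1, \theta, \ldots, \theta^4$. It is therefore hyperbolic. So the variety of
bases for the maximal isotropic subspaces in one family is defined and rational
over $K$. Such a basis is a point of $\PP^4(L)$. The identification
$L \otimes \overline{K} = \overline{K}^{10}$ diagonalises the quadratic form,
and so this variety of bases dominates the twist of $S$ by $L$. The first
statement follows by Lemma~\ref{lem:self}.

The second statement is due to Belorousski \cite{Be}. Indeed the linear system
$|p_1 + p_2 + p_{10}|$ embeds a general pointed curve as the unique plane cubic
through nine general points $p_1, \ldots, p_9$. So $\Mbar_{1,10}$ is birational
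over $\Q$ to $(\PP^2)^9/\PGL_3$, and hence to $(\PP^2)^5$.
\end{Proof}

\begin{Theorem}
\label{thm:odd}
Let $5 \le n \le 15$. Then $\Mbar_{4,L}$ is unirational. If $n$ is odd, or
$L = K^n$, then it is rational.
\end{Theorem}
\begin{Proof}
The constructions leading to~(\ref{trigonal}) are defined over $\Q$. The twist
of $\mathcal V$ is a vector bundle over an open subset of the rational variety
$\Res_{L/K} Q$. This proves the first statement.

Twisting~(\ref{trigonal}) gives a dominant map
$\Mbar_{4,L} \dashrightarrow \Sym^2 \Mbar_{0,L}$. Under either of our
hypotheses $\Mbar_{0,L}$ is rational, using Theorem~\ref{thm:known}(i) if $n$
is odd. So its symmetric square is birational to
$\Aff^{n-3} \times (\Aff^{n-3}/\{\pm 1\})$, and is also rational. Let $F$ be
the function field of this symmetric square.

The generic fibre of $\Res_{L/K} Q \dashrightarrow \Sym^2 \Mbar_{0,L}$ is a
$\Gamma$-torsor, and so defines a twist $Q'$ of $Q$ over $F$. The generic fibre
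of $\Mbar_{4,L}$ is birational to a Brauer-Severi variety of dimension $15-n$,
linearly embedded in the Brauer-Severi variety of $(3,3)$-curves on $Q'$. Its
class in the Brauer group is the obstruction to defining $\mathcal O(3,3)$ over
$F$. This class is killed by $16-n$. It is also killed by $2$, since
$\mathcal O(6,6)$ is a power of the canonical bundle. So it is trivial if $n$
is odd. If $L = K^n$ then it is trivial since the marked points are $F$-points
of $Q'$. In both cases the generic fibre is rational.
\end{Proof}

We can now prove Theorem~\ref{thm:main}. The rationality of $\Mbar_{g,n}$ and
the unirationality of $\Mbar_{g,L}$ are given by Theorems~\ref{thm:uni}
and~\ref{thm:odd}. If $\Mbar_{g,L}$ were retract rational over $k(a,b,c)$ then
it would remain so over $\overline{k}(a,b,c)$. Over that field it is birational
to the generic twist of the $G$-variety in Theorem~\ref{thm:g1}
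or~\ref{thm:g4}. This contradicts Theorem~\ref{thm:obs}.

We finish by showing that there are no examples of this kind in genus two with
$n \le 11$.

\begin{Theorem}
\label{thm:g2}
If $1 \le n \le 11$ then $\Mbar_{2,L}$ is stably rational.
\end{Theorem}
\begin{Proof}
Let $X$ be the variety of triples $(h,v,y)$ where $h$ is a binary sextic with
distinct roots, $v = (v_1,v_2) \in L \times L^\times$, $y \in L$ and
$y^2 = h(v)$. It is geometrically irreducible. The group
$\GL_2 \times \Res_{L/K} \Gm$ acts birationally via
\[ (A,t) : (h,v,y) \mapsto
((\det A)^2 \, h \circ A^{-1}, \, t A v, \, t^3 (\det A) y). \]
The action is generically free, with quotient birational to $\Mbar_{2,L}$. This
group is rational and all its torsors over fields are trivial. So it suffices
to show that $X$ is rational. Using $t$ to put $v = (\theta,1)$, we are reduced
to showing that the variety of pairs $(h,y)$ with $y^2 = h(\theta,1)$ is
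rational for generic $\theta \in L$. We extend the ground field so that
$L = K[\theta]$, and write $L_d$ for the span of $1,\theta, \ldots, \theta^d$.

If $n \le 7$ then $L_6 = L$, and the solutions $h$ for given $y$ form an affine
space. If $n \ge 8$ then $h$ is determined by $y$, and the condition is that
$y^2 \in L_6$. We write $y = u + w$ with $u \in L_3$ and $w$ in a fixed
complement to $L_3$. By~(\ref{euler}) the condition becomes
\[ \Tr_{L/K} \big( \theta^i (2uw + w^2)/f'(\theta) \big) = 0
\quad \text{ for } 0 \le i \le n-8. \]
These are $n-7 \le 4$ inhomogeneous linear equations for the four co-ordinates
of $u$. Their coefficients form a Hankel matrix with entries
$2\Tr_{L/K}(\theta^m w/f'(\theta))$ for $0 \le m \le n-5$. Again
by~(\ref{euler}), these entries are independent linear forms in $w$. So for
general $w$ the matrix has rank $n-7$. The solutions therefore form a rational
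variety of dimension $(n-4) + (11-n) = 7$. The map to the $7$-dimensional space
of sextics has finite fibres, and so is dominant. This rational variety is
therefore birational to the one required.
\end{Proof}

\begin{Remarks}
(i) Lekili and Polishchuk \cite{LP} identify Smyth's modular compactifications
$\Mbar_{1,5}(4)$ and $\Mbar_{1,6}(5)$ with $\PP^5$ and the Grassmannian
$\operatorname{Gr}(2,5)$. A twist of either with a rational point is rational.
So by Theorem~\ref{thm:known}(iii) every twist of $\Mbar_{1,5}$ or
$\Mbar_{1,6}$ is rational. \\
(ii) Among the rational moduli spaces with $2g+n \ge 5$ listed in the
introduction, this leaves $(g,n) = (1,7)$, $(1,8)$, $(1,9)$, $(2,12)$ and
$(4,10)$. We have not decided whether all twists are stably rational in these
five cases.
\end{Remarks}

\end{document}
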